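\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.72]{geometry}

\newtheorem*{theo}{Theorem}
\newtheorem*{propo}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\OO{\mathcal{O}}
\newcommand\mm{\mathfrak{m}}
\newcommand\DD{\mathcal{D}}

\title{Homology of the link of a hypersurface singularity in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every finitely generated abelian group, with any nondegenerate quadratic form on its torsion subgroup, is the first homology group of the link of an isolated hypersurface singularity in $\C^3$. The singularities are obtained by inserting prescribed models, one after another, along the singular curve of a non-isolated surface singularity.
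\end{abstract}

\section{Introduction}

A normal complex surface is, near each of its points, a cone over a closed oriented $3$-manifold, the \textbf{link} of the point. By the work of Mumford \cite{Mum61} and Grauert \cite{Gra62}, the manifolds which arise are the boundaries of connected negative definite plumbings. Neumann \cite{Neu81} showed that the link determines the minimal good resolution graph.

No comparable description is available for \textbf{hypersurface} singularities $V(f)=\{f=0\}\subset\C^3$. The known necessary conditions come mainly from the Milnor fiber, which is a simply connected parallelizable filling of the link \cite{Mil68}, and from the formulas of Laufer \cite{Lau77} and Durfee \cite{Dur78} for its numerical invariants. The links are well understood in special families: weighted homogeneous germs (Orlik \& Wagreich, \cite{OW71}), suspensions of irreducible plane curves (Mendris \& N\'emethi, \cite{MN05}), and Newton non-degenerate germs with rational homology sphere link (Braun \& N\'emethi, \cite{BN07}).

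The first invariants of a closed oriented $3$-manifold are its first homology group and its linking form. For a hypersurface, both are read from the \textbf{Milnor lattice}, the second homology group of the Milnor fiber with its intersection form. This lattice is even, so the linking form is refined by a \textbf{discriminant quadratic form}. Such forms were studied by Wall \cite{Wal63}, Durfee \cite{Dur77} and Nikulin \cite{Nik79}, and Looijenga \& Wahl \cite{LW86} turned them into an obstruction to smoothing surface singularities. The homological part of the realization problem therefore asks which groups and which forms occur for hypersurfaces in $\C^3$.

We prove that all of them do (see Theorem \ref{main}). We know of no earlier answer, even for the groups alone.

\begin{theo}
Let $b\geqslant0$, and let $q$ be a nondegenerate quadratic form on a finite abelian group $T$. There exist isolated hypersurface singularities in $\C^3$, of arbitrarily large Milnor number, whose link has first homology group $\Z^b\oplus T$ and whose Milnor lattice has discriminant form $q$.
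\end{theo}

It follows that every even lattice becomes the Milnor lattice of a singularity in $\C^3$ after adding a unimodular lattice. It also follows that every closed connected oriented $3$-manifold can be turned into a hypersurface link by Borromean surgeries. Singularities of multiplicity two are enough to realize the groups, but not the forms (see Proposition \ref{double}):

\begin{propo}
Every finitely generated abelian group is the first homology group of the link of a double point $g(x,y)+z^2=0$. No such link has first homology $(\Z/4)^2$ with the hyperbolic form.
\end{propo}

Each indecomposable form is easy to realize by a suspension $g(x,y)+z^n$. The difficulty is to realize orthogonal sums. Links are irreducible manifolds \cite{Neu81}, so connected sums are not available. The splice type equations of Neumann \& Wahl \cite{NW05} glue links along tori, but in general they raise the embedding dimension.

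To stay in $\C^3$ we pass through \textbf{non-isolated} singularities, whose transversal type along the singular curve is a cusp $y^p+z^n$. A perturbation of high order changes the link only near this curve, as in the series of Iomdin \cite{Iom74}, L\^e \cite{Le80} and Siersma \cite{Sie90}. We choose the perturbation so that it splices in, in the sense of Eisenbud \& Neumann \cite{EN85}, the link of a prescribed model, and leaves a new singular curve with a simpler cusp. The operation can then be repeated. Its closest precedents are the periodicity of the links of $g(y,z)+x^k$ in the exponent $k$, due to Durfee \& Kauffman \cite{DK75}, and the splice decomposition of suspensions of irreducible curves used in \cite{MN05} and \cite{NW05}.

The plan of the article is as follows:
\begin{itemize}
\item Section \ref{s:links} recalls the facts we need on quadratic forms and links, and defines the non-isolated germs we work with,
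\item Section \ref{s:blocks} realizes the indecomposable forms by suspensions of plane curves,
\item Section \ref{s:insertion} constructs the insertion and computes its effect on homology,
\item Section \ref{s:final} combines these ingredients and proves the statements above.
\end{itemize}
Two auxiliary lemmas are proved in the appendices.

\section{Links and discriminant forms}\label{s:links}

Homology has integer coefficients unless stated otherwise. We write $\OO$ for the ring of holomorphic germs on $(\C^3,0)$ and $\mm$ for its maximal ideal.

\subsection{Finite quadratic forms}

A \textbf{quadratic form} on a finite abelian group $T$ is a map $q\colon T\to\Q/2\Z$ such that $q(kx)=k^2q(x)$ and such that
$$(x,x')\mapsto\tfrac12\big(q(x+x')-q(x)-q(x')\big)\in\Q/\Z$$
is bilinear. It is \textbf{nondegenerate} if this pairing is. Every symmetric pairing $T\times T\to\Q/\Z$ comes from a quadratic form \cite{Wal63}.

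\begin{defn}
A \textbf{quadratic group} is a finitely generated abelian group with a nondegenerate quadratic form on its torsion subgroup. The symbol $\oplus$ denotes the orthogonal sum.
\end{defn}

Let $L$ be an even lattice, possibly degenerate, and let $L^*=\operatorname{Hom}(L,\Z)$. A torsion element of the cokernel of $L\to L^*$ is represented by some $x\in L\otimes\Q$, and we set $q(x)=x\cdot x \bmod 2$. This makes the cokernel a quadratic group $\DD(L)$. Its rank is the rank of the radical of $L$.

\begin{theorem}\label{wall}
\emph{(Wall \cite{Wal63}, see also \cite[Proposition 1.8.1]{Nik79}.)} Every nondegenerate finite quadratic form is an orthogonal sum of forms of the following kinds:
\begin{enumerate}
\item $cx^2/d$ on $\Z/d$, where $d$ is a power of an odd prime and $c$ is even and prime to $d$,
\item $cx^2/2^k$ on $\Z/2^k$, where $c$ is odd,
\item $u_k=2x_1x_2/2^k$ and $v_k=2(x_1^2+x_1x_2+x_2^2)/2^k$ on $(\Z/2^k)^2$.
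\end{enumerate}
\end{theorem}

\subsection{The quadratic group of a link}\label{ss:link}

Let $M$ be a closed connected oriented $3$-manifold with a spin structure. A normal framing of a knot $c\subset M$, together with the tangent vector, gives a loop of frames. The framing is \textbf{even} if this loop does not lift to a closed loop in the spin bundle. If $[c]\in H_1(M)$ is a torsion class and $c^+$ is a push-off along an even framing, set
$$q([c])=-\operatorname{lk}(c,c^+)\bmod 2.$$
This makes $H_1(M)$ a quadratic group $\DD(M)$, whose pairing is the linking form up to sign. If $M$ is the spin boundary of a compact simply connected spin $4$-manifold with intersection lattice $L$, then $\DD(M)\simeq\DD(L)$. These facts are classical, see for instance \cite{Mas03}.

A spin structure on a smooth complex surface is a square root of its canonical bundle. So a meromorphic $2$-form whose divisor has only even coefficients defines a spin structure. Multiplying the form by a square does not change this structure. Multiplying it by a nowhere vanishing holomorphic function $J$ changes it by the reduction modulo $2$ of the integral class $[d\arg J/2\pi]$.

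Let $(X,0)$ be a normal surface germ with such a form on $X\setminus\{0\}$. Its link can be taken to be a small level of any continuous subanalytic function $\rho\geqslant0$ which vanishes only at $0$ and is $C^2$ elsewhere. Indeed, by the curve selection lemma, the gradients of two such functions are nonzero and never point in opposite directions near $0$, so their small levels are isotopic in $X\setminus\{0\}$ (compare \cite{Dur83}). The link is thus well defined as a spin manifold.

Suppose that $f\in\mm$ has an isolated singularity. We endow the link $M_f$ of $V(f)$ with the spin structure given by the residue $\omega_f$ of $dx_1\wedge dx_2\wedge dx_3/f$, and we write $\DD(f)=\DD(M_f)$. This spin structure extends to the Milnor fiber, which is simply connected. Hence
$$\DD(f)\simeq\DD(L_f),$$
where $L_f$ is the Milnor lattice. If the characteristic polynomial $\Delta_f$ of the monodromy does not vanish at $1$, then $\DD(f)$ is finite of order $|\Delta_f(1)|$, see \cite[\S8]{Mil68}.

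\subsection{Cuspidal germs}

\begin{defn}\label{cuspidal}
Let $p,n\geqslant1$ be coprime. A \textbf{cuspidal germ of type $(p,n)$} consists of an irreducible curve germ $\gamma\subset(\C^3,0)$ and a germ
$$f=R\,Y^p+S\,Z^n,\qquad R,S,Y,Z\in\OO,$$
such that:
\begin{enumerate}
\item $Y$ and $Z$ vanish on $\gamma$, and $dY\wedge dZ\neq0$ at each point of $\gamma\setminus\{0\}$,
\item neither $R$ nor $S$ vanishes identically on $\gamma$,
\item $df\neq0$ at each point of $V(f)\setminus\gamma$.
\end{enumerate}
\end{defn}

The basic example is $y^p+z^n$, with $\gamma$ the $x$-axis. If $p=1$, then $df\neq0$ also on $\gamma\setminus\{0\}$, so $f$ has at most an isolated singularity.

Near a point of $\gamma\setminus\{0\}$ there are coordinates $(t,y,z)$ in which $f=y^p+z^n$. So $V(f)$ is locally irreducible away from $0$. It is also irreducible at $0$, since two components would meet along a curve. In the coordinates $(t,s)$ of the normalization, where $y=s^n$, the form $\omega_f$ is a unit times
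$$s^{-(p-1)(n-1)}\,dt\wedge ds.$$
The exponent is even, so the following definition makes sense.

\begin{defn}
For a cuspidal germ $f$, we denote by $M_f$ the link of the normalization of $V(f)$, with the spin structure given by $\omega_f$. We set $\DD(f)=\DD(M_f)$.
\end{defn}

\section{Suspensions of plane curves}\label{s:blocks}

In this section we realize the group $\Z$ and the forms of Theorem \ref{wall} separately.

\subsection{The classes of the branches}

\begin{lemma}\label{branches}
Let $g$ be a reduced plane curve germ with branches $g_1,\dots,g_r$ and intersection numbers $l_{ij}$. Let $n\geqslant2$ and $f=g+z^n$. There are elements $c_1,\dots,c_r\in\DD(f)$, killed by $n$, such that for all integers $x_i$
\begin{equation}\label{laplace}
q\Big(\sum_i x_ic_i\Big)=-\frac{n-1}{n}\sum_{i<j}l_{ij}(x_i-x_j)^2 \bmod 2.
\end{equation}
\end{lemma}

\begin{proof}
For small generic $t_i$, the curves $g_i=t_i$ are smooth, meet pairwise transversally in $l_{ij}$ points, and have no triple point. Inside a Milnor ball of $f$, the surface $\prod(g_i-t_i)+z^n=0$ has one singularity of type $A_{n-1}$ over each intersection point, and no other singularity. By simultaneous resolution \cite{Bri66b}, its minimal resolution is diffeomorphic to the Milnor fiber of $f$. The strict transform $C_i$ of the curve $\{z=0,\ g_i=t_i\}$ thus defines an element of $L_f^*$. Let $c_i$ be its class in $\DD(f)$.

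Let $P$ be a singular point on the $i$-th curve. Number its exceptional curves $E_1,\dots,E_{n-1}$, starting from the one which meets $C_i$, and set $D_{i,P}=\sum_k(n-k)E_k$. The function $g_i-t_i$ has divisor $nC_i+\sum_PD_{i,P}$. So $nc_i=0$, and $c_i$ is represented by
$$\tilde c_i=-\frac1n\sum_PD_{i,P}\in L_f\otimes\Q.$$
We have $D_{i,P}\cdot E_1=-n$, and $D_{i,P}\cdot E_k=0$ for $k>1$. Therefore
$$\tilde c_i\cdot\tilde c_i=-\frac{n-1}{n}\sum_{j\neq i}l_{ij},\qquad \tilde c_i\cdot\tilde c_j=-\frac{l_{ij}}{n}\quad(i\neq j).$$
Since $-1/n\equiv(n-1)/n$ modulo $1$, formula \eqref{laplace} follows.
\end{proof}

\begin{lemma}\label{whole}
In the setting of Lemma \ref{branches}, suppose that:
\begin{enumerate}
\item the right-hand side of \eqref{laplace}, with $x_r=0$, is a nondegenerate form on $(\Z/n)^{r-1}$,
\item $\Delta_g=\prod_k(t^k-1)^{e_k}$, where each $k$ is prime to $n$ and $\sum e_k=r-1$.
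\end{enumerate}
Then $\DD(f)$ is isomorphic to this form.
\end{lemma}

\begin{proof}
The homomorphism $(\Z/n)^{r-1}\to\DD(f)$ given by $c_1,\dots,c_{r-1}$ preserves the forms, so it is injective. By the Thom--Sebastiani theorem \cite{ST71}, $|\Delta_f(1)|=\prod|\Delta_g(\zeta)|$, where $\zeta$ runs over the $n$-th roots of unity other than $1$. For $k$ prime to $n$ we have $\prod|\zeta^k-1|=n$. Hence $\DD(f)$ has order $n^{r-1}$.
\end{proof}

\subsection{Blocks}

A polynomial $C\in\C[\tau,y]$ is \textbf{distinguished} if it is monic in $y$, of some degree $e\geqslant0$, and $C(0,y)=y^e$. We write $\deg C=e$.

\begin{defn}
Let $n\geqslant2$ be a power of $2$. An \textbf{$n$-block} is a germ $g(\tau,y)+z^n$ such that $g=A_0A_1$ is reduced, $A_0$ and $A_1$ are distinguished, $A_0$ is irreducible as a germ, and $\deg g$ is odd.
\end{defn}

\begin{prop}\label{blocks}
\begin{enumerate}
\item The group $\Z$, and each form of kind 1 in Theorem \ref{wall}, is the quadratic group of a $2$-block.
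\item Each form of kind 2 or 3 with exponent $n=2^k$ is the quadratic group of an $n$-block.
\item Each finite cyclic group of even order underlies the quadratic group of a $2$-block.
\end{enumerate}
\end{prop}

\begin{proof}
In each case $A_0$ is the first factor of $g$. The characteristic polynomials below are given by the formula of Milnor \& Orlik \cite{MO70}.

\emph{1.} The curve $g=(y-\tau^2)(y^2-\tau^5)$ is equisingular to $y^3+\tau^2y^2+\tau^7$. So $g+z^2$ has the Milnor lattice of the singularity $T_{2,3,7}$. This is the sum of a unimodular lattice of rank $10$ and a radical of rank $1$, see \cite{Gab74}. Hence $\DD(g+z^2)=\Z$.

Now take $g=y^d-\tau^{2l}$ with $l$ prime to $d$. We regard $g+z^2$ as the suspension by $y^d$ of the curve $z^2-\tau^{2l}$. This curve has two branches with intersection number $l$, and its characteristic polynomial is $(t-1)(t^{2l}-1)/(t^2-1)$. Lemma \ref{whole} gives the form $-(d-1)lx^2/d$ on $\Z/d$. As $l$ varies, $-(d-1)l$ takes every even value prime to $d$ modulo $2d$.

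\emph{2.} For $l$ odd, the curve $g=y(y^2-\tau^l)$ has two branches with intersection number $l$, and $\Delta_g=(t-1)(t^{3l}-1)/(t^3-1)$. Lemma \ref{whole} gives the form $-(n-1)lx^2/n$ on $\Z/n$. As $l$ varies, $-(n-1)l$ takes every odd value modulo $2n$.

For $l\in\{1,3\}$, the curve $g=y(y^{2l}-\tau^2)$ has three branches with intersection numbers $1,1,l$, and $\Delta_g=(t-1)(t^{2l+1}-1)$. Take $y=0$ as the last branch. Formula \eqref{laplace} becomes $2Q(x_1,x_2)/n$, where
$$Q=(1-n)\Big(\frac{l+1}{2}x_1^2-l\,x_1x_2+\frac{l+1}{2}x_2^2\Big).$$
Over the $2$-adic integers, a binary form with odd middle coefficient is equivalent to $x_1^2+x_1x_2+x_2^2$ if both outer coefficients are odd, and to $x_1x_2$ otherwise. So Lemma \ref{whole} gives $v_k$ for $l=1$ and $u_k$ for $l=3$.

\emph{3.} The curve $g=(y^l-\tau)(y^{l+1}-\tau)$ has two smooth branches with intersection number $l$. So $g+z^2$ is of type $A_{2l-1}$, and its group is $\Z/2l$.
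\end{proof}

\section{Construction of the insertion}\label{s:insertion}

We now describe the operation which produces orthogonal sums.

\subsection{Patterns}

\begin{defn}\label{pattern}
Let $(p,n)$ and $(p',n')$ be coprime pairs. A \textbf{pattern from $(p,n)$ to $(p',n')$} is a polynomial
$$F(\tau,y,z)=A_1(\tau,y)\,A_0(\tau,y)^{p'}+B(\tau,z)^{n'},$$
with $A_0,A_1,B$ distinguished, such that:
\begin{enumerate}
\item $F(0,y,z)=y^p+z^n$,
\item $F$ is a cuspidal germ of type $(p',n')$, for some curve $\gamma_F$ and for $(R,S,Y,Z)=(A_1,1,A_0,B)$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{insertion}
Let $f$ be a cuspidal germ of type $(p,n)$, let $F$ be a pattern from $(p,n)$ to $(p',n')$, and let $N\geqslant1$. There is a cuspidal germ $f'$ of type $(p',n')$ such that
$$f'-f\in\mm^N\qquad\text{and}\qquad\DD(f')\simeq\DD(f)\oplus\DD(F).$$
\end{theorem}

The proof occupies the rest of the section. We keep the notation of Definitions \ref{cuspidal} and \ref{pattern}, and we shrink representatives whenever needed.

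\subsection{A horn around the singular curve}\label{ss:horn}

Let $\tau\mapsto\gamma(\tau)$ be the normalization of $\gamma$. The parameter $\tau$ lies in the fraction field of the local ring of $\gamma$. So there are a meromorphic germ $\theta$ on $(\C^3,0)$ and a germ $h\in\mm$, not identically zero on $\gamma$, such that
$$h\theta\in\OO,\qquad\theta(\gamma(\tau))=\tau.$$
Apply Lemma \ref{horn} to the germs $R,S,h$. It gives an integer $\nu$ and a neighbourhood of $\gamma\setminus\{0\}$ with coordinates
$$\theta\neq0,\qquad v=(v_1,v_2)=(Y/\theta^\nu,Z/\theta^\nu),\quad|v|<3.$$
In these coordinates, each of $R,S,h$ is a power of $\theta$ times a unit which extends holomorphically to $\theta=0$ and is a nonzero constant there. We call $\mathcal H=\{|v|\leqslant1\}$ the \textbf{horn}.

Let $\chi$ be a piecewise polynomial $C^2$ function of $|v|^2$ with values in $[0,1]$, equal to $1$ for $|v|\leqslant3/2$ and to $0$ for $|v|\geqslant2$. Extend it by zero. We measure the distance to the origin by
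$$\rho=\chi\,|\theta|+(1-\chi)\,\|x\|.$$
This function can be used to define links as in Subsection \ref{ss:link}, and $\rho=|\theta|$ near $\mathcal H$.

\begin{lemma}\label{outside}
There is an integer $N_0$ with the following property. If $\varphi\in\mm^{N_0}$, then for all $t\in[0,1]$ the map $(f+t\varphi,\rho)$ is a submersion at each point of $V(f+t\varphi)\setminus\mathcal H$ in a fixed punctured neighbourhood of $0$.
\end{lemma}

\begin{proof}
Outside the interior of $\mathcal H$, the surface $V(f)\setminus\{0\}$ is smooth, and $\rho$ has no critical point on it near $0$. So the subanalytic function
$$|f|+\|d\operatorname{Re}f\wedge d\operatorname{Im}f\wedge d\rho\|$$
has no zero in a small punctured ball minus the interior of $\mathcal H$. By the \L ojasiewicz inequality, there is an integer $\lambda$ such that this function is at least $\|x\|^\lambda$ there, and such that $\|d\rho\|\leqslant\|x\|^{-\lambda}$. Take $N_0=2\lambda+2$. Replacing $f$ by $f+t\varphi$ changes the function by $O(\|x\|^{\lambda+1})$, uniformly in $t$.
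\end{proof}

\subsection{The germ $f'$}

Choose nonnegative integers $i,i',j,j'$ with $ni'-pi=1$ and $pj-nj'=1$. For a large integer $K$, set
$$\alpha=R^iS^jh^{nK},\qquad\beta=R^{i'}S^{j'}h^{pK},\qquad y=Y/\alpha,\qquad z=Z/\beta.$$
Then $R\alpha^p=S\beta^n$. Denote this germ by $W$, so that $f=W\,(y^p+z^n)$. We define
$$f'=W\,F(\theta,y,z).$$
Equivalently, $f'=R'\,Y'^{\,p'}+S\,Z'^{\,n'}$, where
$$R'=R\,\alpha^{\deg A_1}A_1(\theta,y),\qquad Y'=\alpha^{\deg A_0}A_0(\theta,y),\qquad Z'=\beta^{\deg B}B(\theta,z).$$
Let $\kappa$ bound the degrees in $\tau$ of $A_0,A_1,B$. For any coefficient $c(\tau)$ of these polynomials, $c(\theta)\alpha$ and $c(\theta)\beta$ lie in $h^{K-\kappa}\OO$. Since the polynomials are monic, $R',Y',Z'$ are holomorphic and $f'-f\in h^{K-\kappa}\OO$. We fix
$$K>\max(\nu,\ N+\kappa,\ N_0+\kappa).$$

\begin{ex}
Take $f=y^3+z^2$ and $\theta=h=x$. The polynomial $F=y^3-\tau^2+z^2$ is a pattern from $(3,2)$ to $(1,2)$, with group $\Z/3$. We get $f'=y^3-x^{6K+2}+z^2$. In this case Theorem \ref{insertion} is an instance of the periodicity of \cite{DK75}.
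\end{ex}

On the horn we have
$$y=\theta^{-a_1}v_1/\epsilon_1,\qquad z=\theta^{-a_2}v_2/\epsilon_2,$$
where $a_1,a_2\geqslant K-\nu>0$, and the $\epsilon_i$ are units which are constant on $\theta=0$. The map $(\theta,v)\mapsto(\theta,v_1/\epsilon_1,v_2/\epsilon_2)$ is linear and invertible on the fiber $\theta=0$, so it is an embedding of $\{|v|\leqslant 2\}$ for small $\theta$. Therefore $(\theta,y,z)$ are coordinates on $\mathcal H$ near the origin, and their range contains all triples with $\theta\neq0$ small and $|y|^2+|z|^2\leqslant2$. Let
$$\mathcal H_0=\{|y|^2+|z|^2\leqslant1\}\subset\mathcal H.$$

For $t\in[0,1]$, put $f_t=f+t(f'-f)$. On $\mathcal H$ the function $W$ has no zero, and $f_t=W\,F_t(\theta,y,z)$ with
$$F_t=(1-t)(y^p+z^n)+tF.$$
The polynomial $F_t$ is the sum of a distinguished polynomial of degree $p$ in $y$ and one of degree $n$ in $z$. This has two consequences, uniformly in $t$:
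\begin{itemize}
\item[(a)] all critical points of $F_t(\theta,\cdot,\cdot)$ in $\C^2$ tend to the origin as $\theta\to0$,
\item[(b)] for small $\theta$, the curve $F_t(\theta,\cdot,\cdot)=0$ meets the unit sphere transversally along one circle, since the curve $y^p+z^n=0$ does.
\end{itemize}

\begin{lemma}
The germ $f'$ is cuspidal of type $(p',n')$.
\end{lemma}

\begin{proof}
The curve $\gamma_F$ is not contained in $\{\tau=0\}$, because $A_0$ and $B$ are distinguished. Let $\gamma'$ consist of the origin and of the points of $\mathcal H_0$ whose coordinates $(\theta,y,z)$ lie on $\gamma_F$. It is an irreducible curve germ. Since $\alpha,\beta,R,S$ have no zero on $\mathcal H$, the first two conditions of Definition \ref{cuspidal} for $f'$ follow from those for $F$. The third holds outside $\mathcal H$ by Lemma \ref{outside}. Inside $\mathcal H$ it follows from (a) and from the third condition for $F$.
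\end{proof}

\subsection{Reading the link of $f'$}

Fix a small $\varepsilon>0$, and let
$$X_t=V(f_t)\cap\{\rho=\varepsilon\}\setminus\operatorname{int}\mathcal H_0.$$
The map $(f_t,\rho)$ is a submersion along $X_t$. This follows from Lemma \ref{outside} outside $\mathcal H$, and from (a) inside $\mathcal H$, where $\rho=|\theta|$. By (b), its restriction to $\partial\mathcal H_0$ is also a submersion along $X_t$. So the $X_t$ form a trivial family of compact manifolds, each bounded by a torus on which $\theta$ is a fibration with connected fibers. The forms $\omega_{f_t}$ vary continuously and have no zero or pole on $X_t$. We obtain an orientation preserving diffeomorphism
$$X_0\simeq X_1$$
which respects the spin structures and the class of the boundary curve $\{\theta=\varepsilon\}$.

In what follows, subsets of $V(f)$, $V(f')$ and $V(F)$ are identified with their preimages in the normalizations. The three links decompose as follows.

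\begin{itemize}
\item $M_f$ is the union of $X_0$ and the solid torus
$$\{|\theta|=\varepsilon\}\times\{y^p+z^n=0,\ |y|^2+|z|^2\leqslant1\}.$$
The boundary curve $\{\theta=\varepsilon\}$ is a meridian of this solid torus.

\item $M_{f'}$ is the union of $X_1$ and
$$X'=\{F(\theta,y,z)=0,\ |\theta|=\varepsilon,\ |y|^2+|z|^2\leqslant1\}.$$

\item $M_F$ is the boundary of $V(F)\cap\{|\tau|\leqslant\varepsilon,\ |y|^2+|z|^2\leqslant1\}$. This is the usual description of a link by the Milnor tube of the function $\tau$. The unit ball can be used in place of a small one, because the curve $y^p+z^n=0$ is transverse to all spheres centered at $0$. So $M_F$ is the union of $X'$ and a tubular neighbourhood of the knot $\{\tau=0\}$. The boundary curve $\{\tau=\varepsilon\}$ is parallel to this knot, and it bounds the fiber of $\tau$ in $X'$.
\end{itemize}

It remains to compare the two spin structures on $X'$. On $\mathcal H_0$ we have $\omega_{f'}=J\,\omega_F$, where $J$ is the Jacobian of the coordinate change divided by $W$. This function is holomorphic and has no zero on $\mathcal H_0$. So the spin structures induced on $X'$ by $M_{f'}$ and by $M_F$ differ by the reduction of an integral class.

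Lemma \ref{splice} now gives $\DD(f')\simeq\DD(f)\oplus\DD(F)$. This proves Theorem \ref{insertion}. \qed

\begin{rk}\label{plane}
Suppose that $S=1$, that $Z$ is the third coordinate of $\C^3$, and that $R,Y$ depend only on the first two coordinates. Then $\gamma$ lies in the plane $Z=0$, and we can choose $\theta,h$ to depend only on the first two coordinates. If moreover $B=z$, then $f'$ has the same properties as $f$.
\end{rk}

\section{Final step of the construction and consequences}\label{s:final}

\subsection{Three families of patterns}

The first two families change the type at no cost in homology. The third adds a block.

\begin{lemma}\label{three}
Let $p$ be odd and let $n\geqslant2$ be a power of $2$.
\begin{enumerate}
\item For $c$ odd, $F=(y^c-\tau)^p+z^n$ is a pattern from $(cp,n)$ to $(p,n)$, and $\DD(F)=0$.
\item $F=y^p+(z^2-\tau)^n$ is a pattern from $(p,2n)$ to $(p,n)$, and $\DD(F)=0$.
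\item Let $A_0A_1+z^n$ be an $n$-block, and suppose that $p\equiv1\bmod 2n$. Then $F=A_1A_0^p+z^n$ is a pattern from $(p^+,n)$ to $(p,n)$ for an odd integer $p^+\geqslant p$, and $\DD(F)\simeq\DD(A_0A_1+z^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first two cases, a change of coordinates turns $F$ into $Y^p+Z^n$. The normalization of $V(F)$ is then smooth, and $M_F$ is a sphere.

In the third case, $p^+=\deg(A_0A_1)+(p-1)\deg A_0$ is odd. The germ $F$ is cuspidal along $\{A_0=z=0\}$, because $A_0A_1$ is reduced. Let $j=(p-1)/n$, an even integer. The substitution $z=A_0^{\,j}w$ gives
$$F=A_0^{\,p-1}(A_0A_1+w^n).$$
It defines a finite birational map from the normal surface $\{A_0A_1+w^n=0\}$ onto $V(F)$, which is therefore the normalization. Under this map,
$$\omega_F=\frac{d\tau\wedge dy}{nz^{n-1}}=A_0^{-j(n-1)}\,\frac{d\tau\wedge dy}{nw^{n-1}}.$$
The factor is a square, so the two spin structures agree.
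\end{proof}

\subsection{Realization of quadratic groups}

\begin{theorem}\label{main}
For every quadratic group $H$ there are isolated singularities $f\in\mm$ with $\DD(f)\simeq H$. The positive and negative indices of $L_f$ can both be made arbitrarily large.
\end{theorem}

\begin{proof}
By Theorem \ref{wall} and Proposition \ref{blocks}, we can write $H=H_1\oplus\dots\oplus H_s$, where $H_i$ is the quadratic group of an $n_i$-block and $n_1\leqslant\dots\leqslant n_s$.

We first build a list of types, each joined to the preceding one by a pattern of Lemma \ref{three}. Begin with $(1,2)$ and $(3,2)$, joined by a pattern of the first family. For $i=1,\dots,s$, extend the list in three stages:
\begin{itemize}
\item use the second family to double $n$ until $n=n_i$,
\item use the first family to multiply $p$ by an odd integer, so that $p\equiv1\bmod 2n$,
\item use the third family with the block of $H_i$.
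\end{itemize}
The integer $p$ remains odd throughout. Let $(p,n)$ be the last type of the list. It satisfies $p\geqslant3$ and $n\geqslant2$.

Now start from the cuspidal germ $y^p+z^n$, whose quadratic group is zero, and go through the list backwards. At each step, apply Theorem \ref{insertion} with a fixed integer $N$. We end with a cuspidal germ $f$ of type $(1,2)$ such that
$$\DD(f)\simeq H,\qquad f\equiv y^p+z^n\bmod\mm^N.$$
Being of type $(1,2)$, it has an isolated singularity.

Finally, let $k\geqslant2$ and take $N>\max(p,n,k)$. For $t\neq0$, the germ $f+tx^k$ is semi-quasihomogeneous with principal part $tx^k+y^p+z^n$. So $L_f$ contains the Milnor lattice of this Brieskorn singularity. By \cite{Bri66a}, the positive and negative indices of that lattice count the integer triples $(i_1,i_2,i_3)$ with $0<i_1<k$, $0<i_2<p$, $0<i_3<n$ for which $i_1/k+i_2/p+i_3/n$ lies, modulo $2$, in $(0,1)$ and in $(1,2)$ respectively. Since $1/p+1/n<1$, both numbers tend to infinity with $k$.
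\end{proof}

By finite determinacy, $f$ can be taken to be a polynomial.

\begin{ex}
Let $H$ be the sum of $\Z$, of the form $-2x^2/3$ on $\Z/3$, and of $u_2$. Starting from $y^{87}+z^4$, one may insert the following patterns, from top to bottom.
$$
\begin{array}{l|c|c}
\text{pattern}&\text{change of type}&\text{contribution}\\ \hline
y^{81}(y^6-\tau^2)+z^4&(87,4)\to(81,4)&u_2\\
(y^3-\tau)^{27}+z^4&(81,4)\to(27,4)&0\\
y^{27}+(z^2-\tau)^2&(27,4)\to(27,2)&0\\
(y^3-\tau^2)^9+z^2&(27,2)\to(9,2)&\Z/3\\
(y^3-\tau)^3+z^2&(9,2)\to(3,2)&0\\
(y-\tau^2)(y^2-\tau^5)+z^2&(3,2)\to(1,2)&\Z
\end{array}
$$
\end{ex}

\begin{cor}
For every even lattice $L$, possibly degenerate, there are an even unimodular lattice $U$ and an isolated singularity $f\in\mm$ such that $L_f\simeq L\oplus U$.
\end{cor}

\begin{proof}
Choose $f$ with $\DD(f)\simeq\DD(L)$, such that each index of $L_f$ exceeds the corresponding index of $L$. The radicals of $L$ and $L_f$ have the same rank. The signatures agree modulo $8$, since the discriminant form determines the signature modulo $8$. So there is an even unimodular lattice $U$, of rank at least $2$, such that $L\oplus U$ has the same indices as $L_f$.

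By \cite[Corollary 1.13.3]{Nik79}, an even nondegenerate indefinite lattice is determined by its indices and its discriminant form, provided that its rank exceeds by at least $2$ the minimal number of generators of its discriminant group. This applies to $L\oplus U$ modulo its radical.
\end{proof}

Matveev \cite{Mat87} proved that two closed connected oriented $3$-manifolds are related by Borromean surgeries if and only if their first homology groups are isomorphic by a map preserving the linking forms. Massuyeau \cite{Mas03} proved the same for spin manifolds, with quadratic forms in place of linking forms. Every closed oriented $3$-manifold has a spin structure, so Theorem \ref{main} gives:

\begin{cor}
Every closed connected oriented $3$-manifold is related by Borromean surgeries to the link of an isolated hypersurface singularity in $\C^3$. The same holds for spin manifolds and spin Borromean surgeries.
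\end{cor}

\subsection{Double points}

A germ of multiplicity two can be written $g(x,y)+z^2$. The second part of the next statement explains why the exponent $n$ has to vary in our construction.

\begin{prop}\label{double}
\begin{enumerate}
\item Every finitely generated abelian group is isomorphic to $H_1(M_f)$ for some isolated singularity $f=g(x,y)+z^2$.
\item No such singularity has $\DD(f)\simeq u_2$ or $\DD(f)\simeq v_2$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{1.} By parts 1 and 3 of Proposition \ref{blocks}, the group underlies a sum of quadratic groups of $2$-blocks. With these blocks, the proof of Theorem \ref{main} uses no pattern of the second family. By Remark \ref{plane}, it produces a germ of the form $g(x,y)+z^2$.

\emph{2.} Suppose that $\DD(f)$ is $u_2$ or $v_2$. The link $M_f$ is the double cover of $S^3$ branched along the link of $g$. If $g$ has $r$ branches, then $H_1(M_f;\Z/2)$ has dimension $r-1$, so $r=3$. Both $u_2$ and $v_2$ vanish on all elements killed by $2$. By Lemma \ref{branches}, the numbers $l_{12},l_{13},l_{23}$ are therefore even and congruent to each other modulo $4$.

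Take an embedded resolution of $g$. Let $E$ be the exceptional curve where the paths joining the three strict transforms meet in the dual tree, and let $a_i$ be the order of $g_i$ along $E$. We claim that $a_1+a_2+a_3$ is odd.

Otherwise, let $\Gamma$ be the maximal connected union of exceptional curves of even multiplicity which contains $E$. Each of the three paths leaves $\Gamma$ through a component of odd multiplicity. So the double cover of $\Gamma$ induced by $V(f)$ has at least three branch points. Each component of $\Gamma$ carries an even number of them. Either one component carries at least four, and its preimage has positive genus, or two components are branched, and the preimage of $\Gamma$ contains a cycle. In both cases $b_1(M_f)>0$, which is absurd.

We may thus assume that $a_1$ is odd. Since $E$ separates the branches, we have $e\,l_{ij}=a_ia_j$, where $e$ is the intersection number of two curvettes of $E$. This is a consequence of the product formula for linking numbers in a splice diagram \cite[\S10]{EN85}. Hence $e\,l_{12}l_{13}=a_1^2\,l_{23}$, so $4$ divides $l_{23}$. Then $4$ divides all the $l_{ij}$.

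By Hosokawa's theorem \cite{Hos58}, $\Delta_g=(t-1)^2\,\nabla(t)$ with
$$\nabla(1)=\pm(l_{12}l_{13}+l_{12}l_{23}+l_{13}l_{23}).$$
So $\nabla(1)$ is a nonzero multiple of $16$. On the other hand $|\Delta_g(-1)|=|H_1(M_f)|=16$, so $|\nabla(-1)|=4$. By the monodromy theorem, $\nabla$ is a product of cyclotomic polynomials $\Phi_d$, and here $d\geqslant3$. For such $d$, the values $\Phi_d(1)$ and $\Phi_d(-1)$ both equal $2$ if $d$ is a power of $2$, and are both odd otherwise. So $\nabla(1)$ and $\nabla(-1)$ have the same $2$-adic valuation, a contradiction.
\end{proof}

\appendix

\section{Splicing spin manifolds}

The additivity of homology under splicing is classical \cite{EN85}. We need a version which includes the quadratic form, and in which only one of the two knots is null-homologous.

\begin{lemma}\label{splice}
Let $N,N'$ be closed connected oriented spin $3$-manifolds. Let $X\subset N$ be the exterior of a knot, and let $X'\subset N'$ be the exterior of a null-homologous knot, with Seifert surface $\Sigma\subset X'$. Let $M=X\cup X'$ be an oriented gluing which identifies the meridian of the first knot with $\partial\Sigma$.

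Suppose that $M$ has a spin structure which agrees on $X$ with that of $N$, and which differs on $X'$ from that of $N'$ by the reduction of a class in $H^1(X';\Z)$. Then $\DD(M)\simeq\DD(N)\oplus\DD(N')$.
\end{lemma}

\begin{proof}
Let $\mu,\mu'$ be the meridians of the two knots. They form a basis of the first homology of the gluing torus. We have $H_1(X')=\Z\mu'\oplus H'$, where $H'$ is the kernel of the intersection with $\Sigma$, and $H'$ maps isomorphically onto $H_1(N')$. The Mayer--Vietoris sequence presents $H_1(M)$ as a quotient of $H_1(X)\oplus\Z\mu'\oplus H'$ by two relations. One kills $\mu\in H_1(X)$, and the other identifies $\mu'$ with an element of $H_1(X)$. Hence
$$H_1(M)=H_1(N)\oplus H'.$$

Let $c\subset X$ be a knot which is torsion in $N$. A multiple of $c$ bounds a chain in $N$ which meets the solid torus $N\setminus X$ in meridian discs. Replace these discs by copies of $\Sigma$. We get a chain in $M$ with the same boundary. Its intersection number with a push-off $c^+$ is unchanged, and its intersection number with any cycle of $X'$ representing an element of $H'$ is zero. Even framings of $c$ are the same in $M$ and in $N$. So the form of $M$ restricts to that of $N$, and the two summands are orthogonal.

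Let $c'\subset X'$ be a knot representing a torsion element of $H'$. A multiple of $c'$ bounds in $X'$, so its linking number with a push-off is the same in $M$ and in $N'$. Integral cohomology classes of $X'$ vanish on $c'$, so its even framings are also the same. Thus the form of $M$ restricts to that of $N'$.
\end{proof}

\section{Coordinates along a curve}

We construct here the coordinates used in Subsection \ref{ss:horn}. The letter $D$ denotes a small disc around $0\in\C$.

\begin{lemma}\label{horn}
Let $\gamma,Y,Z$ satisfy the first condition of Definition \ref{cuspidal}, and let $\theta$ and $h$ be as in Subsection \ref{ss:horn}. Let $G_1,\dots,G_s\in\OO$ be germs which do not vanish identically on $\gamma$. For large $\nu$, there is a holomorphic map
$$\Pi\colon D\times\{v\in\C^2,\ |v|<3\}\to\C^3$$
such that:
\begin{enumerate}
\item $\Pi(0,v)=0$ and $\Pi(\tau,0)=\gamma(\tau)$,
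\item on $\{\tau\neq0\}$, the map $\Pi$ is an open embedding with inverse $(\theta,Y/\theta^\nu,Z/\theta^\nu)$,
\item each $G_i\circ\Pi$ is a power of $\tau$ times a unit which is constant on $\{\tau=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose linear coordinates such that $x_1$ is not identically zero on $\gamma$. Let $P(\tau)$ be the Jacobian matrix of $(Y,Z)$ with respect to $(x_2,x_3)$ at $\gamma(\tau)$. For small $\tau\neq0$, the kernel of $(dY,dZ)$ is the tangent line to $\gamma$, on which $dx_1\neq0$. So $P(\tau)$ is invertible, and $P^{-1}$ has a pole of order at most some integer $c\geqslant0$. Set
$$\Pi_0(\tau,v)=\gamma(\tau)+\tau^\nu\big(0,P(\tau)^{-1}v\big),\qquad|v|<4.$$
Taylor's formula gives
$$(Y,Z)\circ\Pi_0=\tau^\nu v+O(\tau^{2\nu-2c}),\qquad G\circ\Pi_0=G(\gamma(\tau))+O(\tau^{\nu-c})\quad(G\in\OO).$$
Take $\nu$ large. Then the second estimate gives property 3 for $\Pi_0$. Applied to $h$ and $h\theta$, it also gives $\theta\circ\Pi_0=\tau+O(\tau^2)$. Therefore
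$$\Psi=(\theta,Y/\theta^\nu,Z/\theta^\nu)\circ\Pi_0=\big(\tau+O(\tau^2),\ v+O(\tau)\big)$$
extends holomorphically to $\tau=0$. It is the identity there, with invertible differential. So $\Psi$ is invertible near $\{0\}\times\{|v|\leqslant3\}$. Since $\Psi(\tau,0)=(\tau,0)$, the map $\Pi=\Pi_0\circ\Psi^{-1}$ has the three properties.
\end{proof}

\begin{thebibliography}{Bri66b}
\small
\bibitem[BN07]{BN07} G. Braun, A. N\'emethi, \emph{Invariants of Newton non-degenerate surface singularities}, Compos. Math. 143 (2007).
\bibitem[Bri66a]{Bri66a} E. Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. 2 (1966).
\bibitem[Bri66b]{Bri66b} E. Brieskorn, \emph{\"Uber die Aufl\"osung gewisser Singularit\"aten von holomorphen Abbildungen}, Math. Ann. 166 (1966).
\bibitem[DK75]{DK75} A. Durfee, L. Kauffman, \emph{Periodicity of branched cyclic covers}, Math. Ann. 218 (1975).
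\bibitem[Dur77]{Dur77} A. Durfee, \emph{Bilinear and quadratic forms on torsion modules}, Adv. Math. 25 (1977).
\bibitem[Dur78]{Dur78} A. Durfee, \emph{The signature of smoothings of complex surface singularities}, Math. Ann. 232 (1978).
\bibitem[Dur83]{Dur83} A. Durfee, \emph{Neighborhoods of algebraic sets}, Trans. Amer. Math. Soc. 276 (1983).
\bibitem[EN85]{EN85} D. Eisenbud, W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Studies 110, Princeton, 1985.
\bibitem[Gab74]{Gab74} A. Gabrielov, \emph{Dynkin diagrams of unimodal singularities}, Funct. Anal. Appl. 8 (1974).
\bibitem[Gra62]{Gra62} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962).
\bibitem[Hos58]{Hos58} F. Hosokawa, \emph{On $\nabla$-polynomials of links}, Osaka Math. J. 10 (1958).
\bibitem[Iom74]{Iom74} I. Iomdin, \emph{Complex surfaces with a one-dimensional set of singularities}, Siberian Math. J. 15 (1974).
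\bibitem[Lau77]{Lau77} H. Laufer, \emph{On $\mu$ for surface singularities}, Proc. Sympos. Pure Math. 30, Part 1 (1977).
\bibitem[L\^e80]{Le80} L\^e D. T., \emph{Ensembles analytiques complexes avec lieu singulier de dimension un (d'apr\`es I. N. Iomdine)}, S\'eminaire sur les singularit\'es, Publ. Math. Univ. Paris VII, 1980.
\bibitem[LW86]{LW86} E. Looijenga, J. Wahl, \emph{Quadratic functions and smoothing surface singularities}, Topology 25 (1986).
\bibitem[Mas03]{Mas03} G. Massuyeau, \emph{Spin Borromean surgeries}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem[Mat87]{Mat87} S. Matveev, \emph{Generalized surgery of three-dimensional manifolds and representations of homology spheres}, Math. Notes 42 (1987).
\bibitem[Mil68]{Mil68} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton, 1968.
\bibitem[MN05]{MN05} R. Mendris, A. N\'emethi, \emph{The link of $\{f(x,y)+z^n=0\}$ and Zariski's conjecture}, Compos. Math. 141 (2005).
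\bibitem[MO70]{MO70} J. Milnor, P. Orlik, \emph{Isolated singularities defined by weighted homogeneous polynomials}, Topology 9 (1970).
\bibitem[Mum61]{Mum61} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961).
\bibitem[Neu81]{Neu81} W. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981).
\bibitem[Nik79]{Nik79} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).
\bibitem[NW05]{NW05} W. Neumann, J. Wahl, \emph{Complex surface singularities with integral homology sphere links}, Geom. Topol. 9 (2005).
\bibitem[OW71]{OW71} P. Orlik, P. Wagreich, \emph{Isolated singularities of algebraic surfaces with $\C^*$ action}, Ann. of Math. 93 (1971).
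\bibitem[Sie90]{Sie90} D. Siersma, \emph{The monodromy of a series of hypersurface singularities}, Comment. Math. Helv. 65 (1990).
\bibitem[ST71]{ST71} M. Sebastiani, R. Thom, \emph{Un r\'esultat sur la monodromie}, Invent. Math. 13 (1971).
\end{thebibliography}

\end{document}
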